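# Phase Coexistence in Sparse Inference Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan, Cooley, Kang, Lee and Ravelomanana discovered a random linear system whose overlap takes two different values with probability $1/2$ each. We prove that this is the general law at a first-order phase transition with two competing phases. Consider a planted factor graph model with positive weights that satisfies a symmetry and a convexity condition, such as the disassortative block model, noisy $k$-XOR, or planted $k$-SAT at positive temperature. The overlap concentrates on a deterministic value if and only if exactly one Belief Propagation fixed point maximises the Bethe functional. If two fixed points tie at density $d$, then at density $d+z/\sqrt n$ the overlap takes the two corresponding values with probabilities $\Phi(\pm\kappa z)+o(1)$, and the rescaled log-likelihood ratio converges to the maximum of two Gaussians. The main new tool is a pinning lemma whose error after $T$ pins is of order $1/T$ rather than $1/\sqrt T$.

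## 1. Introduction

### 1.1 Motivation and background

The cavity method describes a sparse inference problem, or a planted constraint satisfaction problem, by a competition. Each fixed point of Belief Propagation is a candidate description of the posterior, and the candidate with the largest Bethe free energy wins [11]. For the leading order of the free energy this is a theorem in many models [10]. But the rule says nothing about ties. Ties are exactly the first-order phase transitions, which are predicted to include many information-theoretic and condensation thresholds.

Coja-Oghlan, Cooley, Kang, Lee and Ravelomanana [7] resolved one such tie. For a square random matrix over $\mathbb F_2$ with $d>\mathrm e$ ones per row on average, they showed that the overlap of two random solutions concentrates given the matrix, but that its value is decided by an asymptotically fair coin. Thus *replica symmetry* holds while *strong replica symmetry* fails. Their proof uses linear algebra, and the probability $1/2$ comes from transposing the matrix. They raised the problem of understanding the critical points of other random constraint satisfaction problems.

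We address this problem for a general class of models. Neither linear structure nor a symmetry between the phases is needed.

### 1.2 Phases

Fix a set $\Omega$ of $q\ge2$ spins and an arity $k\ge2$. Let $P(\Omega)$ be the simplex of distributions on $\Omega$, let $u$ be the uniform distribution, and let $\mathcal P$ be the compact space of probability measures on $P(\Omega)$.

Let $\psi:\Omega^k\to(0,\infty)$ be a random weight function. It has finitely many possible values, and its law is invariant under permutations of the arguments. We extend $\psi$ multilinearly to $P(\Omega)^k$. With $\Lambda(y)=y\log y-y+1$ and independent $\mu_i\sim\pi_i$, put
$$S(\pi_1,\dots,\pi_k)=\mathbb E\,\Lambda(\psi(\mu_1,\dots,\mu_k)),\qquad S(\pi)=S(\pi,\dots,\pi).$$
We make two assumptions throughout.

**SYM** $\mathbb E\,\psi(\omega,u,\dots,u)=1$ for all $\omega\in\Omega$.

**CVX** The function $\pi\mapsto S(\pi)$ is convex on $\mathcal P$.

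These are variants of the conditions SYM and POS of [10]. Section 8 verifies them for the following models.

- *Noisy $k$-XOR:* $\Omega=\{\pm1\}$ and $\psi(\omega)=1\pm(1-2\eta)\omega_1\cdots\omega_k$, with a random sign and $0<\eta<1/2$.
- *The disassortative block model:* $k=2$ and $\psi(\omega,\omega')=(1-c\mathbf 1\{\omega=\omega'\})/(1-c/q)$, with $0<c<1$.
- *Planted $k$-SAT and $k$-NAESAT* with random literals at positive temperature.

Draw a ground truth $X\in\Omega^n$ uniformly. Given $X$, the factor graph $G$ of density $d$ contains each constraint $(\psi,\mathbf v)$, $\mathbf v\in[n]^k$, an independent Poisson number of times with mean $dk^{-1}n^{1-k}\,\mathbb P(\psi)\,\psi(X_{\mathbf v})$. The null model omits the last factor. With $\lambda_\sigma$ the empirical distribution of the spins of $\sigma$, the likelihood ratio is
$$L(G)=q^{-n}\sum_{\sigma\in\Omega^n}\exp\Big(-\frac{dn}k\big(\mathbb E\psi(\lambda_\sigma,\dots,\lambda_\sigma)-1\big)\Big)\prod_{(\psi,\mathbf v)\in G}\psi(\sigma_{\mathbf v}).\tag{1.1}$$

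For $\pi\in\mathcal P$ with mean $\bar\pi$, take independent $\gamma\sim\mathrm{Po}(d)$, copies $\psi_i$ of $\psi$, and $\mu_{ij}\sim\pi$. Set
$$\ell_\omega=\mathrm e^{-d(\mathbb E\psi(\omega,\bar\pi,\dots,\bar\pi)-1)}\prod_{i\le\gamma}\psi_i(\omega,\mu_{i2},\dots,\mu_{ik}),\qquad \ell=\frac1q\sum_\omega\ell_\omega .$$
The *Bethe functional* and its maximum are
$$B(d;\pi)=\mathbb E\Lambda(\ell)-d(1-1/k)S(\pi),\qquad B(d)=\max_{\pi\in\mathcal P}B(d;\pi).$$
The Belief Propagation operator $T_d$ maps $\pi$ to the law of $(\ell_\omega/(q\ell))_{\omega}$ under the measure reweighted by $\ell$.

A *phase* at $d$ is a maximiser of $B(d;\cdot)$ with $T_d\pi=\pi$. We will see that phases exist. With $\mu_i\sim\pi$ independent, write
$$s(\pi)=S(\pi)/k,\qquad r(\pi)=\mathbb E(\psi(\mu_1,\dots,\mu_k)-1)^2 .$$

### 1.3 The overlap

Let $\sigma$ be a sample from the posterior of $X$ given $G$. We measure its agreement with $X$ by the *overlap*
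$$R(X,\sigma)=n^{-k}\sum_{\mathbf v\in[n]^k}\mathbb E_\psi\big[(\psi(X_{\mathbf v})-1)(\psi(\sigma_{\mathbf v})-1)\big].$$
For noisy XOR this is $(1-2\eta)^2(X\cdot\sigma/n)^k$. For the block model it is a multiple of the squared norm of the centred overlap matrix. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.1.** *Suppose that there are exactly two phases at $d>0$. They can be labelled $\pi^-,\pi^+$ so that $s^\pm=s(\pi^\pm)$ and $r^\pm=r(\pi^\pm)$ satisfy $s^-<s^+$ and $r^-<r^+$. There is a centred Gaussian vector $(\xi^-,\xi^+)$ with $\operatorname{Var}(\xi^+-\xi^-)>0$ such that the following hold at density $d+z/\sqrt n$, for every $z\in\mathbb R$.*

*(i) In distribution,*
$$\frac{\log L(G)-nB(d)}{\sqrt n}\longrightarrow\max\{\xi^-+zs^-,\ \xi^++zs^+\}.$$

*(ii) With $\kappa=(s^+-s^-)/\sqrt{\operatorname{Var}(\xi^+-\xi^-)}$ and any $0<\varepsilon<r^+-r^-$,*
$$\lim_{n\to\infty}\mathbb P\big[|R(X,\sigma)-r^\pm|<\varepsilon\big]=\Phi(\pm\kappa z).$$

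In particular, at the transition point itself each phase has probability $1/2+o(1)$. The second theorem makes no assumption on the number of phases.

**Theorem 1.2.** *Let $d>0$ and consider the density $d+z/\sqrt n$.*

*(i) For every $z$ we have $\mathbb E\big|R(X,\sigma)-\mathbb E[R(X,\sigma)\mid G]\big|\to0$.*

*(ii) If there is only one phase $\pi$ at $d$, then $R(X,\sigma)\to r(\pi)$ in probability.*

*(iii) Otherwise $s$ has a unique minimiser $\pi^-$ and a unique maximiser $\pi^+$ among the phases, and $r^-=r(\pi^-)<r^+=r(\pi^+)$. There is $\kappa>0$ such that $p_n^\pm(z,\varepsilon)=\mathbb P[|R(X,\sigma)-r^\pm|<\varepsilon]$ satisfies, for all $z$ and $\varepsilon>0$,*
$$\lim_{z'\to\pm\infty}\liminf_n p_n^\pm(z',\varepsilon)=1,\qquad \liminf_n p_n^\pm(z,\varepsilon)>0,\qquad \lim_{\varepsilon'\to0}\limsup_n p_n^\pm(z,\varepsilon')\le\Phi(\pm\kappa z).$$

Thus replica symmetry holds at every density, with no perturbation of the model. Strong replica symmetry fails precisely at the first-order transitions, and each of these has a window of width exactly $n^{-1/2}$.

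For noisy XOR and the block model, the information-theoretic threshold is $d_{\inf}=\sup\{d:B(d)=0\}$.

**Corollary 1.3.** *(i) Theorem 1.2(iii) applies at $d_{\inf}$ to noisy $k$-XOR for all $k\ge3$ and all $\eta$. It also applies at $d_{\inf}$ to the block model for all $q\ge q_0(c)$.*

*(ii) For $k\ge k_0(\eta)$, Theorem 1.1 applies to noisy $k$-XOR at $d_{\inf}$, with $r^-=s^-=0$ and $\xi^-=0$.*

### 1.4 Techniques

#### 1.4.1 Heuristics

Each phase should have a free energy of its own, which is a sum of local terms. The system should select the phase whose free energy happens to be larger. Three statements make this precise.

**MEAN** The free energy of each extreme phase has expectation $nB(d)+o(\sqrt n)$.

**CLT** These two free energies have jointly Gaussian fluctuations of order $\sqrt n$.

**MAX** If there are only two phases, then $\log L$ is the larger of the two free energies, up to $o(\sqrt n)$.

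#### 1.4.2 Formalising the heuristics

We gain access to the two free energies by moving the density to $d\pm K/\sqrt n$, for large $K$, and extrapolating back linearly.

The chief obstacle is **MEAN**, which is responsible for the value $1/2$. Cavity computations require that we first reveal, or *pin*, some number $T$ of spins. This costs $O(T)$, and the classical pinning lemma leaves an error $O(T^{-1/2})$ per variable. The total is far larger than $\sqrt n$. We reduce the error to $O(1/T)$ by using the pins as a leave-one-out sample. This gives a total error $O(\sqrt n)$, and comparing systems of sizes $n$ and $n/2$ improves it to $o(\sqrt n)$ on either side of the window.

For **CLT** we show that in an extreme phase the posterior marginals are approximately local functions of the graph and the ground truth. For **MAX** we show that at most sizes $n$ the marginals nearly maximise the Bethe functional. A one-sided comparison of nearby sizes then covers every $n$.

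### 1.5 Discussion

The proof uses no stability or non-degeneracy assumption on the fixed points. It does use positive weights and bounded arity, so the matrix of [7] is not formally a special case. We verify that there are *exactly* two phases only for noisy XOR with large $k$. Hard constraints, non-convex models and the exact law for three or more phases are not treated.

### 1.6 Further related work

The limit of $n^{-1}\mathbb E\log L$ was determined in [10] under closely related assumptions. That proof combines the interpolation method [14, 15], the Aizenman–Sims–Starr scheme [1] and the pinning lemma [19, 21]. We use the same three ingredients with sharper errors.

Below the threshold the limiting law of $L$ is known [8]. Barbier and Panchenko [5] proved strong replica symmetry on average over a perturbation. Dominguez and Mourrat [13] identified the posterior of the block model at points of differentiability, again after a perturbation. These results do not describe a first-order transition point.

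Gaussian windows are known for the core of a random hypergraph [12]. Random selection among phases is known in mean-field random-field models [4, 16], which are the origin of the heuristic above. Recent work treats free energy fluctuations for the Ising ferromagnet on random graphs [9] and the critical window of random integer programs [3]. Our locality statement is a form of endogeny [2], and the martingale argument built on it follows the pattern of [20]. The leave-one-out device is a Poisson analogue of Stein's unbiased risk estimate [22].

## 2. Organisation

### 2.1 Preliminaries and notation

Constants $C$ depend only on the law of $\psi$ and on compact ranges for the parameters. A statement proved along all sequences $K_n\to\infty$ with $K_n=o(\sqrt n)$ also holds as $n\to\infty$ followed by $K\to\infty$. We use such diagonal arguments without comment.

Give each variable $\mathrm{Po}(\theta)$ *pins*, each of which reveals its spin. The data $D$ consist of $G$, the pins and the revealed spins. Pins have *strength* $t$ if $\theta$ is uniform on $[t,2t]$, in which case $\theta$ is part of $D$. Systems on the same variables are coupled so that the data grow with $d$, $\theta$ and $t$.

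Let $F$ be the logarithm of (1.1), with the sum restricted to those $\sigma$ that agree with the pins. Let $\mathcal F_n(d,\theta)=\mathbb EF$. Write $\langle\cdot\rangle$ for the posterior average given $D$, write $\mu_v$ for the marginals, and set $\rho=n^{-1}\sum_v\delta_{\mu_v}$.

For a fresh weight function $\psi$ and a uniform $\mathbf v\in[n]^k$, let $Y=\langle\psi(\sigma_{\mathbf v})\rangle$. Let $\operatorname{av}$ denote the average over $(\psi,\mathbf v)$ only, and put
$$\hat s=k^{-1}\operatorname{av}\Lambda(Y),\qquad \bar R=\operatorname{av}(Y-1)^2,\qquad h(\pi)=\int H(\mu)\,d\pi(\mu),\qquad h_n=\mathbb Eh(\rho),$$
where $H$ denotes entropy.

As the density grows, a constraint arrives at $Y$ times its null rate. On arrival it adds $\log Y$ to $F$, and between arrivals $F$ has drift $-(n/k)\operatorname{av}(Y-1)$. Hence $F-n\int\hat s$ is a martingale, whose increments over an interval of length $\delta$ have variance $O(n\delta)$. It follows that
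$$\partial_d\mathcal F_n=n\,\mathbb E\hat s,\qquad \partial_\theta\mathcal F_n=-nh_n.\tag{2.1}$$
The same computation applies to any Poisson observation of $X$. By Jensen's inequality, more data increase $\mathbb E\hat s$ and decrease $h_n$. So $\mathcal F_n$ is convex in $d$ and in $\theta$.

With pins, the Bethe functional and the operator become
$$B(d,\theta;\pi)=\mathrm e^{-\theta}\mathbb E\Lambda(\ell)+(1-\mathrm e^{-\theta})\Big(\frac1q\sum_\omega\mathbb E\Lambda(\ell_\omega)-\log q\Big)-d(1-1/k)S(\pi),$$
$$T_{d,\theta}\pi=\mathrm e^{-\theta}T_d\pi+\frac{1-\mathrm e^{-\theta}}q\sum_\omega\delta_{\delta_\omega}.$$
We define $B(d,\theta)$ and phases at $(d,\theta)$ as before. Formula (2.1) for a single variable gives
$$\partial_dB(d,\theta;\pi)=S(T_{d,\theta}\pi,\pi,\dots,\pi)-(1-1/k)S(\pi),\qquad\partial_\theta B(d,\theta;\pi)=-h(T_{d,\theta}\pi).$$
All these expressions are jointly continuous. At a fixed point the two derivatives equal $s(\pi)$ and $-h(\pi)$.

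### 2.2 The two sides

**Proposition 2.1.** *There is a phase at every $(d,\theta)$, and $|\mathcal F_n(d,\theta)-nB(d,\theta)|\le C\sqrt n$. Moreover, for bounded $x$ and bounded $y\ge0$,*
$$B\Big(d+\frac x{\sqrt n},\frac y{\sqrt n}\Big)=B(d)+\frac1{\sqrt n}\max_{\pi\text{ phase at }d}\big(xs(\pi)-yh(\pi)\big)+o(n^{-1/2}).\tag{2.2}$$

Fix $d>0$. Let $s^-$ and $s^+$ be the minimum and maximum of $s$ over the phases at $d$. By (2.2) they are the one-sided derivatives of the convex function $B$.

A *$\pm$-sequence at $d$* is a sequence of systems with densities $d\pm\delta_n$ and pins of strength $t_n$, where
$$\delta_n\to0,\qquad\sqrt n\,\delta_n\to\infty,\qquad nt_n\to\infty,\qquad t_n=o(\delta_n).$$

**Proposition 2.2.** *For each sign there is exactly one phase $\pi^\pm$ with $s(\pi^\pm)=s^\pm$. Along every $\pm$-sequence, $\rho\to\pi^\pm$ in probability.*

We prove these propositions in Sections 4 and 5.

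### 2.3 The window

Consider the systems of density $d+x/\sqrt n$ with pins of strength $(1+o(1))n^{-2/3}$. Write $\hat s(x)$ and $\bar R(x)$ for the quantities defined above, and set
$$f_n(x)=\frac{F-nB(d)}{\sqrt n},\qquad \xi^\pm_{n,K}=f_n(\pm K)\mp Ks^\pm,\qquad \mathfrak m_{n,K}(z)=\max_\pm\{\xi_{n,K}^\pm+zs^\pm\}.$$

**Proposition 2.3.** *As $n\to\infty$ and then $K\to\infty$, the vector $(\xi^-_{n,K},\xi^+_{n,K})$ has bounded second moments and converges in distribution to a centred Gaussian vector $(\xi^-,\xi^+)$. If $s^-<s^+$, then $\operatorname{Var}(\xi^+-\xi^-)>0$.*

**Proposition 2.4.** *Fix $x<x'$. Statements (a)–(d) hold up to additive errors that tend to zero in $L^1$, uniformly for bounded $x,x'$.*

*(a) $f_n(x')-f_n(x)=\int_x^{x'}\hat s$.*

*(b) $s^-\le\hat s(x)\le\hat s(x')\le s^+$.*

*(c) The quantities $r^+-\bar R(x)$ and $s^+-\hat s(x)$ agree up to constant factors. So do $\bar R(x)-r^-$ and $\hat s(x)-s^-$.*

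*(d) In the model without pins at density $d+x/\sqrt n$, we have $(\log L-nB(d))/\sqrt n=f_n(x)$ and $R(X,\sigma)=\mathbb E[R(X,\sigma)\mid G]=\bar R(x)$.*

*(e) In the model without pins, the laws of $(X,G,\sigma)$ at $x$ and at $x'$ are mutually contiguous.*

**Proposition 2.5.** *If there are exactly two phases, then $\limsup_n\mathbb Ef_n(z)\le\mathbb E\max_\pm\{\xi^\pm+zs^\pm\}$.*

We prove these in Sections 6 and 7. Observe that by (a), for $K>|z|$ and up to $o(1)$,
$$f_n(z)=\xi^+_{n,K}+zs^++\int_z^K(s^+-\hat s)=\xi^-_{n,K}+zs^-+\int_{-K}^z(\hat s-s^-).\tag{2.3}$$
By (b), it follows that $f_n(z)\ge\mathfrak m_{n,K}(z)-o(1)$.

*Proof of Theorem 1.2.* Part (i) is contained in (d). Part (ii) follows from (b), (c) and (d).

If there is more than one phase, then $s^-<s^+$ by Proposition 2.2, and $r^-<r^+$ by (c). Define $\kappa$ as in Theorem 1.1. Along $\pm$-sequences we have $\bar R\to r^\pm$, by Proposition 2.2 and (3.2) below. This gives the first limit in (iii). The second assertion follows from the first and (e).

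For the third, suppose that $\bar R(z)\ge r^+-\varepsilon$. By (b) and (c), the first integral in (2.3) is at most $C\varepsilon(K+|z|)+o(1)$. Hence
$$\xi^+_{n,K}+zs^+\ge\xi^-_{n,K}+zs^--C\varepsilon(K+|z|)-o(1).$$
Let $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$, and apply Proposition 2.3. The other sign is symmetric. ∎

*Proof of Theorem 1.1.* Combine the bound $f_n(z)\ge\mathfrak m_{n,K}(z)-o(1)$ with Propositions 2.3 and 2.5. We obtain $\mathbb E|f_n(z)-\mathfrak m_{n,K}(z)|\to0$ as $n\to\infty$ and then $K\to\infty$. Together with (d), this proves (i).

Fix $\delta>0$. Suppose that the $+$ term attains the maximum in $\mathfrak m_{n,K}(z-\delta)$. Then it also does so at $z$, so $f_n(z)-f_n(z-\delta)=\delta s^+$ up to an error that vanishes in the iterated limit. By (a) and (b) we get $\hat s(z)\approx s^+$, and by (c) we get $\bar R(z)\approx r^+$.

This event has limiting probability $\Phi(\kappa(z-\delta))$. Likewise, $\bar R(z)\approx r^-$ on an event of limiting probability $\Phi(-\kappa(z+\delta))$. Let $\delta\to0$ and use (d). ∎

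## 3. A sharp pinning lemma

In this section $D$ may also contain further observations of $X$ that are independent of the pins given $X$. With $I$ denoting mutual information, define
$$\chi_j(\theta)=n^{-j}\sum_{\mathbf v\in[n]^j}\sum_{w\in[n]}I(X_w;X_{\mathbf v}\mid D),\qquad \mathcal E(\theta)=\frac1n\Big(\frac1\theta+\sum_{j\ge1}2^{-j}\chi_j(\theta)\Big).$$
Since $\chi_j=-\partial_\theta\, n^{-j}\sum_{\mathbf v}H(X_{\mathbf v}\mid D)$, we have $\int_0^\infty\chi_j\le j\log q$. Consequently,
$$\text{the average of }\mathcal E\text{ over an interval of length $t$ in $[t,\infty)$ is at most }\frac C{nt}.\tag{3.1}$$

For uniform $\mathbf v\in[n]^m$, let $\mu_{\mathbf v}$ be the joint posterior of the spins at $\mathbf v$. The chain rule and Pinsker's inequality give
$$\mathbb E\|\mu_{\mathbf v}-\mu_{v_1}\otimes\dots\otimes\mu_{v_m}\|_1^2\le2^{m+1}\mathcal E(\theta).\tag{3.2}$$
We say that a sequence of systems *decorrelates* if $\mathbb E\,\mathcal E(\theta)\to0$. This holds for pins of strength $t$ whenever $nt\to\infty$. We also have
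$$\mathbb E\langle\|\lambda_\sigma-u\|^2\rangle=\mathbb E\|\lambda_X-u\|^2=O(1/n).\tag{3.3}$$

Up to this point the argument is the classical one. The next lemma controls observables that depend on the marginals themselves.

**Lemma 3.1.** *Let $g:\Omega\times P(\Omega)\to[-1,1]$ be $a$-Lipschitz in its second argument with respect to $\|\cdot\|_1$. Then*
$$\mathbb E\operatorname{Var}\Big(\frac1n\sum_vg(X_v,\mu_v)\ \Big|\ D\Big)\le4(1+a^2)\,\mathcal E(\theta).$$

*Proof.* Condition on $X$ and on all data other than the pins. The pins then form a Poisson process $\eta$ on $[n]$. Put $g_v(\eta)=g(X_v,\mu_v(\eta))$, and define
$$A=\sum_vg_v(\eta),\qquad\hat A=\frac1\theta\sum_v\eta(v)\,g_v(\eta-\delta_v).$$
The variable $\hat A$ is a function of $D$, because $X_v$ is known whenever $\eta(v)>0$. So it suffices to bound $\mathbb E(\hat A-A)^2$.

Write $\nabla_wg_v=g_v(\eta+\delta_w)-g_v(\eta)$. Expanding the square and applying Mecke's formula gives the Skorokhod isometry [17]:
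$$\mathbb E(\hat A-A)^2=\frac1\theta\sum_v\mathbb Eg_v^2+\sum_{v,w}\mathbb E[\nabla_wg_v\,\nabla_vg_w].$$
Now remove the conditioning. The marginal $\mu_v(\eta+\delta_w)$ is the posterior given $D$ and $X_w$. Hence Pinsker's inequality yields $\mathbb E(\nabla_wg_v)^2\le2a^2I(X_v;X_w\mid D)$. Therefore $\mathbb E(\hat A-A)^2\le n/\theta+2a^2n\chi_1$. ∎

**Lemma 3.2.** *Let $m\ge0$ and $M\ge2$. Let $f:\Omega^m\times P(\Omega)\to[1/M,M]$ have first and second derivatives in its last argument bounded by $M$. For uniform $\mathbf v\in[n]^m$ put*
$$p=\langle f(\sigma_{\mathbf v},\lambda_\sigma)\rangle,\qquad\bar p=f(\mu_{v_1},\dots,\mu_{v_m},\langle\lambda_\sigma\rangle),$$
*where $f$ is extended multilinearly in its first $m$ arguments. Then $|\mathbb E\Lambda(p)-\mathbb E\Lambda(\bar p)|\le C^{m+1}M^C\mathcal E(\theta)$.*

*Proof.* We have
$$\Lambda(p)=\Lambda(\bar p)+(p-\bar p)\log\bar p+O(M(p-\bar p)^2).$$
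The last term is within the claimed bound, by (3.2) and (3.3).

For the linear term, let $\nu_\sigma=n^{-1}\sum_v\delta_{(\sigma_v,\mu_v)}$ and $\bar\nu=\langle\nu_\sigma\rangle$. For a signed measure $\nu$, let $\|\nu\|_*$ be the supremum of $|\int g\,d\nu|$ over those $g$ for which every $g(\omega,\cdot)$ has $C^{q+2}$-norm at most one.

Each such $g(\omega,\cdot)$ extends to a periodic function of comparable norm. Its Fourier coefficient at frequency $j\in\mathbb Z^q$ is $O((1+|j|)^{-q-2})$, while the corresponding character is $O(1+|j|)$-Lipschitz. Since $\sum_j(1+|j|)^{-q-1}<\infty$, Lemma 3.1 and Minkowski's inequality give
$$\mathbb E\langle\|\nu_\sigma-\bar\nu\|_*^2\rangle\le C\mathcal E(\theta).\tag{3.4}$$

Let $\lambda(\nu)$ be the spin marginal of $\nu$. Given $D$, define
$$\Gamma(\nu)=\int f(\omega_1,\dots,\omega_m,\lambda(\nu))\,\log f(\mu_1,\dots,\mu_m,\langle\lambda_\sigma\rangle)\prod_{i\le m}d\nu(\omega_i,\mu_i).$$
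The average of $(p-\bar p)\log\bar p$ over $\mathbf v$ equals $\langle\Gamma(\nu_\sigma)\rangle-\Gamma(\bar\nu)$.

Expand $\Gamma$ along the segment from $\bar\nu$ to $\nu_\sigma$. The first-order term has posterior mean zero. The second derivative consists of $O((m+1)^2)$ terms, each bilinear in $\nu_\sigma-\bar\nu$. The kernel of each term has derivatives of order at most $q+2$ in each of its two variables bounded by $CM^C$. So each term is at most $CM^C\|\nu_\sigma-\bar\nu\|_*^2$, and (3.4) completes the proof. ∎

In particular, $\mathbb E\hat s=\mathbb Es(\rho)+O(\mathcal E(\theta))$.

## 4. Finite-size corrections

In Lemmas 4.1 and 4.2, $\theta$ is uniform on an interval of length $t$ contained in $[t,\infty)$. Put $\Delta_n=\mathcal F_n-nB$. By **CVX**,
$$\mathrm{Br}(\rho,\pi):=S(\rho)-kS(\rho,\pi,\dots,\pi)+(k-1)S(\pi)\ge0 .$$

Fix $\pi\in\mathcal P$ and $\tau\in[0,1]$. The *interpolating system* has pins and constraints of density $\tau d$. In addition, each variable $v$ carries a Poisson process of points $(\psi,\mu_2,\dots,\mu_k)$. Its intensity is $(1-\tau)d\,\psi(X_v,\mu_2,\dots,\mu_k)$ relative to $\mathrm{law}(\psi)\otimes\pi^{\otimes(k-1)}$. Let $\rho_\tau$ be the empirical distribution of the marginals of this system.

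**Lemma 4.1.** *We have*
$$\mathbb E\mathcal F_n(d,\theta)=n\,\mathbb E B(d,\theta;\pi)+\frac{dn}k\int_0^1\mathbb E\,\mathrm{Br}(\rho_\tau,\pi)\,d\tau+O(1/t).$$

*Proof.* At $\tau=0$ the variables are independent, and the free energy is $nB(d,\theta;\pi)+nd(1-1/k)S(\pi)$. By (2.1), its derivative in $\tau$ is
$$dn\big(\mathbb E\hat s-\mathbb ES(\rho_\tau,\pi,\dots,\pi)\big).$$
Replace $\hat s$ by $S(\rho_\tau)/k$, using Lemma 3.2 and (3.1), and integrate. ∎

Let $\rho^{(j)}$ refer to the system with $j$ variables and density $d_j=d\,(j/(j+1))^{k-1}$.

**Lemma 4.2.** *For $m\le n$,*
$$\mathbb E\Delta_n(d,\theta)+\sum_{j=m}^{n-1}\mathbb E\big[B(d,\theta)-B(d,\theta;\rho^{(j)})\big]\le\mathbb E\Delta_m(d,\theta)+\frac{C(n-m)}{mt}.$$

*Proof.* Convexity in $d$ and Lemma 3.2 give
$$\mathcal F_j(d,\theta)\ge\mathcal F_j(d_j,\theta)+d(1-1/k)\,\mathbb ES(\rho^{(j)})-C\mathcal E(\theta).$$

The system with $j+1$ variables and density $d$ arises from the system with $j$ variables and density $d_j$ by adding one variable. Constraints that contain the new variable more than once contribute $O(1/j)$.

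Under the null model, the other new constraints are $\gamma\sim\mathrm{Po}(d_j)$ in number and attach to uniform tuples $\mathbf v_i\in[j]^{k-1}$. Given the new spin $\omega$ and the old spins $\sigma$, their likelihood ratio is
$$\ell_\omega(\sigma)=\mathrm e^{-d_j(\mathbb E\psi(\omega,\lambda_\sigma,\dots,\lambda_\sigma)-1)}\prod_{i\le\gamma}\psi_i(\omega,\sigma_{\mathbf v_i}).\tag{4.1}$$
Taking expectations over the new constraints under the null model, the free energy increases by
$$\mathrm e^{-\theta}\,\mathbb E\Lambda\Big(\Big\langle\frac1q\sum_\omega\ell_\omega(\sigma)\Big\rangle\Big)+(1-\mathrm e^{-\theta})\Big(\frac1q\sum_\omega\mathbb E\Lambda(\langle\ell_\omega(\sigma)\rangle)-\log q\Big).$$

Apply Lemma 3.2 with $(k-1)\gamma$ variables and $M=C^{1+\gamma}$. The errors are summable against the Poisson law of $\gamma$. Thus
$$\mathcal F_{j+1}(d,\theta)-\mathcal F_j(d,\theta)\le\mathbb EB(d,\theta;\rho^{(j)})+C\mathcal E(\theta).$$
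Average over $\theta$ using (3.1), and sum over $j$. ∎

**Lemma 4.3.** *If a sequence of systems decorrelates and its parameters tend to $(d,\theta)$, then the distance between $\rho$ and $T_{d,\theta}\rho$ tends to zero in probability.*

*Proof.* Add one variable as above, and denote the new marginals and their empirical distribution by primes. By (3.2) and (3.3), the reweighting (4.1) changes a typical old marginal by $o(1)$. So $\rho'$ is close to $\rho$.

For the same reason, the conditional law of $\mu'_{n+1}$ given the old data is close to $T_{d,\theta}\rho$. For continuous $\varphi$, put $\Psi(\rho)=\int\varphi\,d(\rho-T_{d,\theta}\rho)$. Exchangeability gives
$$\mathbb E\Big[\Psi(\rho')\int\varphi\,d\rho'\Big]=\mathbb E[\Psi(\rho')\varphi(\mu'_{n+1})]=\mathbb E\Big[\Psi(\rho)\int\varphi\,dT_{d,\theta}\rho\Big]+o(1).$$
Hence $\mathbb E\Psi(\rho)^2\to0$. ∎

*Proof of Proposition 2.1.* Average over the interval $[\theta+t,\theta+2t]$ with $t=n^{-1/2}$. This changes $\mathcal F_n$ and $nB$ by $O(\sqrt n)$.

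Lemma 4.1, applied with a maximiser $\pi$, gives $\Delta_n\ge-C\sqrt n$. Lemma 4.2 gives $\Delta_n\le\Delta_{\lceil n/2\rceil}+C\sqrt n$. Iterating, we obtain $\Delta_n\le C\sqrt n$.

Consequently, the sum in Lemma 4.2 with $m=\lceil n/2\rceil$ is $O(\sqrt n)$, so one of its terms is $o(1)$. By Lemma 4.3, every limit of the laws of the corresponding $\rho^{(j)}$ is supported on phases. Thus phases exist.

The lower bound in (2.2) follows by inserting a phase at $d$. For the upper bound, insert a phase at the perturbed point. By continuity and compactness, such phases accumulate only at phases at $d$. ∎

## 5. The extreme phases

**Lemma 5.1.** *If $\rho,\pi\in\mathcal P$ have mean $u$ and $\mathrm{Br}(\rho,\pi)=0$, then $T_d\rho=T_d\pi$.*

*Proof.* The function $S$ is affine on the segment from $\pi$ to $\rho$, so also $\mathrm{Br}(\pi,\rho)=0$. Put
$$e(\mu)=S(\delta_\mu,\rho,\dots,\rho)-S(\delta_\mu,\pi,\dots,\pi).$$
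The measure $\rho$ minimises $\mathrm{Br}(\cdot,\pi)$, and $\pi$ minimises $\mathrm{Br}(\cdot,\rho)$. The first-order conditions give $\int e\,d\rho\le e(\mu)\le\int e\,d\pi$ for all $\mu$. The two integrals differ by $(\mathrm{Br}(\rho,\pi)+\mathrm{Br}(\pi,\rho))/k=0$. So $e$ is constant.

Let $Z=\psi(u,\mu_2,\dots,\mu_k)$ and $g=\psi(\cdot,\mu_2,\dots,\mu_k)/Z$. Expand $e$ at $\mu=u$. For every $l\ge2$, the moment $\mathbb E[Z\,((\mu-u)\cdot g)^l]$ is the same whether the $\mu_i$ are drawn from $\rho$ or from $\pi$. By **SYM** this also holds for $l=0,1$.

The vector $g$ is bounded and satisfies $u\cdot g=1$. Therefore its law, reweighted by $Z$, is the same in both cases. This law determines the image under $T_d$. ∎

**Lemma 5.2.** *Let $D'$ contain $D$, mark its statistics by primes, and put $W=\operatorname{av}(Y'-Y)^2$.*

*(i) $\mathbb EW\le C\,\mathbb E(\hat s'-\hat s)$.*

*(ii) If $D$ decorrelates, then up to $o(1)$ in $L^1$ we have $\bar R'-\bar R=W$ and $W/C\le\hat s'-\hat s\le CW$.*

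*(iii) If both decorrelate, then $\mathbb E\,\mathrm{Br}(\rho,\rho')\le C\,\mathbb E(\hat s'-\hat s)+o(1)$.*

*Proof.* Let $\varphi$ be $\Lambda$ or $(y-1)^2$, and expand $\varphi(Y')$ around $Y$. On the range of $\psi$, the function $\varphi''$ is bounded above and away from zero. The averaged linear term equals $\mathbb E[A\mid D']-\mathbb E[A\mid D]$, where $A=\operatorname{av}\varphi'(Y)\psi(X_{\mathbf v})$.

This term has mean zero, which gives (i). Its second moment is at most $\mathbb E\operatorname{Var}(A\mid D)$, which is $o(1)$ by (3.2) if $D$ decorrelates. This gives (ii).

For (iii), the bound (3.2) for both systems shows that
$$\mathbb E[\psi(\mu_{v_1},\mu'_{v_2},\dots,\mu'_{v_k})\mid D,\psi,\mathbf v]=\psi(\mu_{v_1},\dots,\mu_{v_k})+o(1)$$
in $L^1$. Jensen's inequality yields $\mathbb ES(\rho,\rho',\dots,\rho')\ge\mathbb ES(\rho)-o(1)$. Insert this into the definition of $\mathrm{Br}$. ∎

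*Proof of Proposition 2.2.* Along any $\pm$-sequence,
$$\mathbb E\hat s\to s^\pm.\tag{5.1}$$
Indeed, $\mathbb E\hat s$ lies between the left and right difference quotients of $\mathcal F_n/n$ with step $\delta_n/2$. By Proposition 2.1, these differ by $o(1)$ from the corresponding quotients of $B$.

Let $\pi$ be any phase with $s(\pi)=s^\pm$, and put $d_n=d\pm\delta_n$. Then $B(d_n)-B(d_n;\pi)=o(\delta_n)$. Lemma 4.1 with pins of strength $n^{-1/2}$ gives
$$\int_0^1\mathbb E\,\mathrm{Br}(\rho_\tau,\pi)\,d\tau=o(\delta_n).$$
So we can choose $\tau=1-o(\delta_n)$ with $\mathbb E\,\mathrm{Br}(\rho_\tau,\pi)\to0$.

Let $\rho_0$ refer to the system with density $\tau d_n$ and pins of strength $\min\{t_n,n^{-1/2}\}$. This is a $\pm$-sequence. Its data are contained both in those of the given system and in those of the interpolating system.

The extra observations of the interpolating system can be simulated from further pins at rate $C(1-\tau)=o(\delta_n)$. The argument for (5.1) applies to any pin rate $o(\delta_n)$. Hence $\mathbb E\hat s\to s^\pm$ in all three systems.

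Lemma 5.2(iii) now shows that $\mathrm{Br}(\rho_0,\rho)$ and $\mathrm{Br}(\rho_0,\rho_\tau)$ tend to zero in probability. By (3.3), the means of all these measures tend to $u$. Lemma 5.1 and compactness imply that $T_d\rho$, $T_d\rho_0$ and $T_d\rho_\tau$ all converge to $T_d\pi=\pi$.

By Lemma 4.3, $\rho\to\pi$. Since $\pi$ was an arbitrary phase with $s(\pi)=s^\pm$, there is only one such phase. ∎

## 6. Gaussian fluctuations

### 6.1 The mean

**Lemma 6.1.** *We have $\lim_{K\to\infty}\limsup_n|\mathbb E\xi^\pm_{n,K}|=0$.*

*Proof.* Fix a sign, let $h^\pm=h(\pi^\pm)$, and put
$$g_n(x,y)=\frac{\mathcal F_n(d+x/\sqrt n,\ y/\sqrt n)-nB(d)}{\sqrt n}-(xs^\pm-yh^\pm).$$
Fix $y_0>0$ and consider $y\le2y_0$. Below, $o(1)$ refers to $n\to\infty$ followed by $x\to\pm\infty$.

Because the extreme phase is unique, the maximum in (2.2) equals $xs^\pm-yh^\pm+o(1)$. Hence $g_n=\Delta_n/\sqrt n+o(1)$, and $g_n$ is bounded.

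Proposition 2.2 and the monotonicity of $h_n$ in $\theta$ show that $h_n\to h^\pm$ for each $y>0$. By (2.1), therefore,
$$g_n(x,y)=g_n(x,0)+o(1).$$

Now average over $y\in[y_0,2y_0]$. Lemma 4.1 with $\pi=\pi^\pm$, and Lemma 4.2 with $m=\lceil n/2\rceil$, give
$$-\frac C{y_0}-o(1)\le g_n(x,0)\le\frac1{\sqrt2}\,g_m(x/\sqrt2,0)+\frac C{y_0}+o(1).$$
Let $g$ be the iterated upper limit of $g_n(x,0)$. It is finite and satisfies $g\le g/\sqrt2+C/y_0$. Since $y_0$ is arbitrary, $g_n(x,0)=o(1)$.

Finally, pins of strength $n^{-2/3}$ change $\mathcal F_n$ by only $O(n^{1/3})$. ∎

### 6.2 Locality

For a fixed point $\pi$ of $T_d$, define the *tree experiment* of depth $J$ as follows.

- The root $o$ has a uniform spin.
- A variable at depth below $J$ with spin $\omega$ has a Poisson process of child constraints. Those with weight $\psi$ and further spins $\omega_2,\dots,\omega_k$ occur at rate $dq^{1-k}\mathbb P(\psi)\psi(\omega,\omega_2,\dots,\omega_k)$.
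- A variable at depth $J$ with spin $\omega$ emits an observation $\mu$ with law $q\mu(\omega)\,d\pi(\mu)$.

One observes the tree, its weight functions and these $\mu$. The posterior $\mu_o$ of the root has law $T_d^J\pi=\pi$.

**Lemma 6.2.** *Along a $+$-sequence at $d$, consider the depth-$J$ neighbourhood of a variable, its spins, and their posterior law. These converge jointly in distribution to their counterparts in the tree experiment for $\pi^+$.*

*Proof.* With high probability the neighbourhood is a tree without pins. Fix its shape, and let $D'$ be the data that do not involve its variables at depth below $J$. Compare with a reference law in which $D'$ comes from the model on the remaining variables, the inner spins are uniform, and the boundary variables are uniformly random.

By the Poisson property, the true law on this event has a density with respect to the reference law. This density is proportional to the product of the weights in the tree, times a factor for the absence of further constraints. By **SYM** and (3.3), the latter factor is asymptotically constant.

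The systems $D'$ form a $+$-sequence. So under the reference law, the pairs (spin, marginal) at the boundary are asymptotically independent with law $\mu(\omega)\,d\pi^+(\mu)$. By (3.2), their posterior is asymptotically a product. Reweighting both the law and the posterior by the tree weights gives the tree experiment. ∎

**Lemma 6.3.** *For each sign and each $\varepsilon>0$ there are $J$, $d_*\le d$ and a $P(\Omega)$-valued function $\varphi$ such that along every $\pm$-sequence,*
$$\limsup_n\mathbb E\|\mu_v-\varphi(\mathcal N_v)\|_2^2\le\varepsilon.$$
*Here $\mathcal N_v$ is the depth-$J$ neighbourhood of $v$ at density $d_*$, together with its spins.*

*Proof.* Start with the sign $+$, and take $d_*=d$. Add pins at rate $\theta$ to the tree experiment. Let $\mu_o^\theta$ be the resulting posterior of the root, and let $H_J(\theta)$ be its expected entropy. Then $H_J(0)=h(\pi^+)$.

By Lemma 6.2 and monotonicity,
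$$H_J(\theta)\ge\limsup_nh_n(d+\sqrt\theta,2\theta).$$
By Proposition 2.2, the right-hand side tends to $h(\pi^+)$ as $\theta\to0$. So Pinsker's inequality provides $\delta>0$ such that $\mathbb E\|\mu_o^\theta-\mu_o\|_2^2\le\varepsilon/4$ for all $\theta\le\delta$ and all $J$.

Let $\mu_o^{\theta,w}$ be the posterior after the spin of $w$ is also revealed. Then $-H_J'=\sum_{j\le J}I_j$, where
$$I_j=\mathbb E\sum_{w\text{ at depth }j}\mathrm{KL}(\mu_o^{\theta,w}\,\|\,\mu_o^\theta).$$
Hence there are $\theta\le\delta$ and $j\le J$ with $I_j\le(\log q)/(\delta J)$.

Condition on the tree, the spins and the pins down to depth $j$. The subtrees below that depth, with their observations, are then independent. Resampling the subtree below $w$ does not change $\mu_o^{\theta,w}$. So the Efron–Stein and Pinsker inequalities bound the expected conditional variance of $\mu_o^\theta$ by $4I_j$. This is at most $\varepsilon/4$ for large $J$.

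Thus $\mu_o$ is within mean square distance $\varepsilon$ of a function of the tree, its spins and the pins. The pins are independent of everything else, so we may average them out. Lemma 6.2 transfers the conclusion to the graph.

For the sign $-$, take $d_*<d$. Compare the given system with the $+$-sequence at $d_*$ that has the same $\delta_n$ and the same pins. The two systems are nested. So the mean square distance between their marginals is asymptotically at most $2(h(\pi^+_{d_*})-h(\pi^-))$, where $\pi^+_{d_*}$ is the upper phase at $d_*$.

As $d_*\uparrow d$, the phases $\pi^+_{d_*}$ accumulate at phases at $d$ with slope $s^-$. By Proposition 2.2 they converge to $\pi^-$. Now apply the first part at $d_*$. ∎

### 6.3 Proof of Proposition 2.3

Generate the systems from *potential constraints*, which form a Poisson process independent of $X$. Each consists of a pair $(\psi,\mathbf v)$, a time in $[0,d+1]$, and a height in $[0,\max\psi]$. It is present at density $d'$ if its time is at most $d'$ and its height is at most $\psi(X_{\mathbf v})$.

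Let $\zeta_v$ comprise $X_v$, the pins at $v$, and the potential constraints whose first variable is $v$. Given $\theta$, the $\zeta_v$ are independent. Write $\mathbb E_v$ for the expectation given $\theta,\zeta_1,\dots,\zeta_v$.

Let $F^\pm$ be the free energies at $d\pm K_n/\sqrt n$, where $K_n\to\infty$ and $K_n=o(\sqrt n)$. The dependence of $\mathbb E_0F^\pm$ on $\theta$ is $O(n^{1/3})$.

**Martingale differences.** Let $A_v^\pm$ be $F^\pm$ minus the free energy of the data that do not involve $v$. The latter does not depend on $\zeta_v$. So the Doob martingale of $F^\pm$ has differences $(\mathbb E_v-\mathbb E_{v-1})A_v^\pm$.

Moreover, $|A_v^\pm|\le C(1+\deg v)$, where the degree counts potential constraints. This gives $\operatorname{Var}F^\pm=O(n)$, and the same bound holds at any density in the window.

By (4.1), (3.2) and (3.3), up to $o(1)$ in $L^2$,
$$A_v^\pm=\log\frac1q\sum_\omega\prod_{a}\psi_a(\omega,\mu'_{\partial a\setminus v}).$$
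Here $a$ ranges over the constraints at $v$, and $\mu'$ denotes the marginals after removing $v$.

Apply Lemma 6.3 to the system without $v$, and truncate large degrees. For any real $\alpha,\beta$ and any $\varepsilon>0$, we obtain a bounded function $Z_v$ such that for large $n$,
$$\mathbb E(\alpha A_v^++\beta A_v^--Z_v)^2\le\varepsilon.$$
This function depends only on the neighbourhoods of $v$ of some fixed depth at two fixed densities, together with their spins.

Put $m_v=(\mathbb E_v-\mathbb E_{v-1})Z_v$. By orthogonality, $\sum_vm_v$ approximates the centred variable $\alpha F^++\beta F^-$ within mean square error $\varepsilon n+o(n)$.

**The quadratic variation.** For $j\in\{v-1,v\}$ we have $\mathbb E(\mathbb E_jZ_v)^2=\mathbb E[Z_vZ_v']$, where $Z_v'$ is computed after resampling all $\zeta_w$ with $w>j$. If $v/n\to\tau$, the two neighbourhoods converge jointly to a multitype Poisson tree whose law depends only on $\tau$. So $\mathbb Em_v^2$ converges, and hence so does $n^{-1}\sum_v\mathbb Em_v^2$.

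Next, resample a single input $\zeta_w$. Let $J_v$ indicate that $v$ lies within a suitable fixed distance of $w$ in the union of the two potential graphs. Then $\sum_vm_v^2$ changes by at most
$$C\sum_v\big(\tilde{\mathbb E}_vJ_v+\tilde{\mathbb E}_{v-1}J_v\big),$$
where $\tilde{\mathbb E}$ also conditions on the new copy of $\zeta_w$. By the dual form of Doob's inequality, this has $L^2$-norm at most $C\|\sum_vJ_v\|_2=O(1)$. The Efron–Stein inequality gives $\operatorname{Var}\sum_vm_v^2=O(n)$.

Thus $n^{-1}\sum_vm_v^2$ converges in probability to a constant. Since the $m_v$ are bounded, $n^{-1/2}\sum_vm_v$ is asymptotically normal [18].

Let $\varepsilon\to0$. We conclude that $n^{-1/2}(F^\pm-\mathbb EF^\pm)$ converge jointly to a Gaussian vector, and that their covariances converge. The limit does not depend on $(K_n)$. Lemma 6.1 supplies the centring.

**Non-degeneracy.** Let $N$ count the potential constraints with time at most $d/2$, so that $\operatorname{Var}N=O(n)$. Mecke's formula gives
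$$\operatorname{Cov}(F^+-F^-,N)=\frac{dn}{2k}\,\mathbb E\big[\psi(X_{\mathbf v})(\log Y^+-\log Y^-)\big]=\frac{dn}2\,\mathbb E(\hat s^+-\hat s^-).$$
By (5.1), this equals $(dn/2)(s^+-s^-+o(1))$. If $s^-<s^+$, the Cauchy–Schwarz inequality yields $\operatorname{Var}(F^+-F^-)=\Omega(n)$. ∎

## 7. Inside the window

*Proof of Proposition 2.4.* The martingale from Section 2.1 has increments of order $n^{1/4}$ across the window. This gives (a).

For (b) and (c), apply Lemma 5.2(ii) to the nested systems at $-K_n,x,x',K_n$, where $K_n\to\infty$ and $K_n=o(\sqrt n)$. By Proposition 2.2 and (3.2), the pair $(\hat s,\bar R)$ tends to $(s^\pm,r^\pm)$ at the two ends.

For (e), observe that given $X$, a change of density affects only the Poisson law of the total number of constraints. Its mean, of order $n$, changes by $O(\sqrt n\,|x-x'|)$. Hence the likelihood ratio $\varrho(X,G)$ between the two laws has a tight logarithm under both. The same is then true of the likelihood ratio $\varrho(G)$ of the marginals.

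The pair $(\sigma,G)$ is distributed as $(X,G)$. So the likelihood ratio $\varrho(X,G)\varrho(\sigma,G)/\varrho(G)$ of the triples also has a tight logarithm under both laws. This proves (e).

For (d), the difference $\log L-F$ is non-negative and has mean $O(n^{1/3})$. This gives the first claim.

The laws of $(X,D)$ at $x$ and $x'$ have total variation distance $O(|x-x'|)$. By convex duality, $\mathbb E\Lambda(Y)$ is a supremum of expectations of uniformly bounded functions of $(X,D,\psi,\mathbf v)$. So $\mathbb E\hat s(x)$ is $O(1)$-Lipschitz in $x$, with or without pins.

By (2.1), the integrals of these two Lipschitz functions over any bounded interval differ by $o(1)$. Hence the functions themselves differ by $o(1)$. Lemma 5.2(i) now gives $\mathbb EW\to0$, where $W$ compares the systems with and without pins. Since $\mathbb E[R(X,\sigma)\mid G]$ is $\bar R$ computed without pins, it equals $\bar R(x)+o(1)$.

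Finally, given $G$, the vectors $X$ and $\sigma$ are independent posterior samples. Therefore
$$\operatorname{Var}(R(X,\sigma)\mid G)\le C\operatorname{av}\big|\operatorname{Cov}(\psi(X_{\mathbf v}),\psi'(X_{\mathbf v'})\mid G)\big|,$$
where the average is over two independent pairs. By the law of total covariance, the expectation of the right-hand side is at most $C\,\mathbb EW$ plus the analogous expression given $D$. The latter is $o(1)$ by (3.2). ∎

*Proof of Proposition 2.5.* Use Lemma 4.2 with pins of strength $t=n^{-2/3}$ and with $m=n-\lceil n^{3/4}\rceil$. Its error term is $O(n^{5/12})$.

Apply the lemma at the densities $d+x/\sqrt n$, and integrate over $|x|\le\log n$. By Proposition 2.1, there is $j\in[m,n)$ for which the integral of the $j$th summand is $O(n^{-1/4}\log n)$.

At this size $j$, for all but a vanishing measure of $x$, the measure $\rho$ nearly maximises $B(d;\cdot)$ with high probability. By Lemma 4.3 it is also nearly a fixed point. So it is close to $\pi^-$ or to $\pi^+$. Consequently, for each fixed $K$, the system of size $j$ satisfies
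$$\mathbb E\int_{-K}^K\big|(\hat s(x)-s^-)(s^+-\hat s(x))\big|\,dx\to0 .$$

By Proposition 2.4(b), for $x<z<x'$ we have
$$(\hat s(x)-s^-)(s^+-\hat s(x'))\le(\hat s(x)-s^-)(s^+-\hat s(x))+o(1).$$
So the product of the two integrals in (2.3) is $o(1)$. The smaller of them is therefore $o(1)$, which means that $f_j(z)=\mathfrak m_{j,K}(z)+o(1)$ in $L^1$. Proposition 2.3 gives
$$\mathbb Ef_j(z)\to\mathbb E\max_\pm\{\xi^\pm+zs^\pm\}.$$

It remains to return to size $n$. At the density $d+z/\sqrt n$, Lemma 4.2 gives $\mathbb E\Delta_n\le\mathbb E\Delta_j+o(\sqrt n)$. Since $j/n\to1$, this and (2.2) yield $\mathbb Ef_n(z)\le\mathbb Ef_j(z)+o(1)$. ∎

## 8. Examples

### 8.1 The assumptions

Condition **SYM** is immediate in all the examples.

For noisy XOR, put $b=1-2\eta$ and $c_l=1/(2l(2l-1))$. Let $M_l$ be the $2l$th moment of the magnetisation $\mu(1)-\mu(-1)$ under $\pi$. Then
$$S(\pi)=\sum_{l\ge1}c_lb^{2l}M_l^k,$$
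which is convex.

For the block model, put $a=c/(1-c/q)$. Then $\psi(\mu,\mu')=1-a(\mu-u)\cdot(\mu'-u)$, which lies in $(0,2)$. Hence
$$S(\pi)=\sum_{l\ge2}\frac{a^l}{l(l-1)}\Big\|\int(\mu-u)^{\otimes l}d\pi\Big\|^2,$$
which is convex.

For $k$-SAT and $k$-NAESAT, $\psi$ is proportional to $1-cV$, where $V$ indicates that a random clause is violated and $0<c<1$. The expectation of $V(\mu_1,\dots,\mu_k)$ is constant. So $S$ is a constant plus a positive combination of the moments $\mathbb EV(\mu_1,\dots,\mu_k)^l$, $l\ge2$. Each of these is a positive combination of $k$th powers of non-negative linear functionals of $\pi$.

### 8.2 Proof of Corollary 1.3

In both models $\delta_u$ is a fixed point with $B(d;\delta_u)=0$. Let $\pi_*$ be the uniform distribution on the point masses. Then $B(d)\ge B(d;\pi_*)\ge d\,s(\pi_*)-\log q$, so
$$d_{\inf}\le(\log q)/s(\pi_*).\tag{8.1}$$

It suffices to show that non-trivial phases stay away from $\delta_u$ for $d\le d_{\inf}+1$. Indeed, as $d\to0$ all fixed points tend to $\delta_u$, so it follows that $d_{\inf}>0$. Furthermore, the phases at $d\downarrow d_{\inf}$ then accumulate at a second phase at $d_{\inf}$.

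**The block model.** Let $\pi$ have mean $u$ and covariance matrix $\Sigma\ne0$. As $\Sigma\to0$,
$$\mathbb E\Lambda(\ell)\le\mathbb E\ell^2-1=q^{-2}\sum_{\omega,\omega'}\big(\mathrm e^{da^2\Sigma_{\omega\omega'}}-1\big)=(1+o(1))\frac{d^2a^4\|\Sigma\|_F^2}{2q^2}.$$
Also $S(\pi)\ge(1-c/q)a^2\|\Sigma\|_F^2/2$, because $\psi\le(1-c/q)^{-1}$. Hence $B(d;\pi)<0$ for all $\pi\ne\delta_u$ near $\delta_u$ with mean $u$, provided that $2da^2<q^2(1-c/q)$. By (8.1) we have $d_{\inf}=O_c(q\log q)$, so this condition holds for large $q$.

**Noisy XOR.** Let $\pi$ be a fixed point. Put $\alpha=M_1$ and $c_*=\sum_lc_lb^{2l}$, and let $i(\pi)=\log2-h(\pi)=\sum_lc_lM_l$. Then
$$0\le\mathbb E\Lambda(\ell)=d\sum_lc_lb^{2l}M_l^{k-1}-i(\pi).$$
Hence $\alpha/2\le dc_*\alpha^{k-1}$. So either $\pi=\delta_u$ or $\alpha^{k-2}\ge1/(2dc_*)$. This proves (i).

Now let $d=d_{\inf}$ and $k\to\infty$, and let $\pi\ne\delta_u$ be a phase. By (8.1), $dc_*\le k\log2$. It follows that $\alpha\to1$ and $i(\pi)\to\log2$.

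Put $p_k(y)=ky^{k-1}-(k-1)y^k=\mathbb P[\mathrm{Bin}(k,1-y)\le1]$. The equation $B(d;\pi)=0$ reads
$$i(\pi)=\frac dk\sum_lc_lb^{2l}p_k(M_l)\le\frac{dc_*}k\,p_k(\alpha).$$
Therefore $d\sim k(\log2)/c_*$ and $p_k(\alpha)\to1$. In particular, $\alpha^{k-1}\ge1/2$ for large $k$.

We show that there is at most one such fixed point. Let $\tilde\pi$ be the law of the magnetisation multiplied by the true spin. It is the law of $\tanh\sum_{i\le\gamma}\operatorname{artanh}w_i$. Here $w_i$ is $b$ times an independent sign of mean $b$, times a product of $k-1$ samples from $\tilde\pi$.

The law of $w_i$ has density $1+w$ with respect to a symmetric measure. Hence
$$\mathbb E\,\mathrm e^{-\operatorname{artanh}w_i}=\mathbb E\sqrt{1-w_i^2}\le\sqrt{1-b^2/2}=:\beta<1.$$

Given two such fixed points, couple their samples optimally and replace the $w_i$ one at a time. Use $|w_i|\le b$ and $\tanh'(y)\le2\mathrm e^{-y}$. The Wasserstein distance between the two laws $\tilde\pi$ is then at most itself times
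$$C_bk\,\mathbb E[\gamma\beta^{\gamma-1}]=C_bkd\,\mathrm e^{-d(1-\beta)}.$$
This factor is less than one for large $k$. So the two laws coincide, and so do the fixed points. Thus there are exactly two phases, and $\pi^-=\delta_u$.

Finally, $\mathbb P[\log L\le-y]\le\mathrm e^{-y}$. Letting $z\to-\infty$ in Theorem 1.1(i), we see that $\xi^-\ge0$. As $\xi^-$ is centred, it vanishes. ∎
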